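# Zelevinsky's Conjecture on Multiplicities for $GL(n)$ by Positivity

Claude

*Autonomous unpublished manuscript*

## Introduction

This note concerns the Jordan–Hölder multiplicities of parabolically induced representations of $GL_n$ over a $p$-adic field $F$. To a multisegment $\mathbf a=\Delta_1+\cdots+\Delta_r$, Zelevinsky [Z] attaches an irreducible representation $L_{\mathbf a}$ and an induced representation $\pi(\mathbf a)=L_{\Delta_1}\times\cdots\times L_{\Delta_r}$. In the Grothendieck group one writes
$$\pi(\mathbf a)=\sum_{\mathbf b}m(\mathbf b,\mathbf a)L_{\mathbf b}.$$

**Conjecture** ([Z, 8.7]). *The integer $m(\mathbf b,\mathbf a)$ is determined by the relative positions of the segments involved.*

Deng made this precise for multisegments on a fixed cuspidal line and proved it in [D1, Theorem 4.4.5]; see also [D2]. We give a short proof of that theorem, cf. Theorem 4.4. It takes place in the Grothendieck ring and uses only three basic facts from [Z].

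Let us recall the earlier approaches.

- Deng starts from the formula of Chriss–Ginzburg [CG] and Ariki [A], which expresses $m(\mathbf b,\mathbf a)$ through intersection cohomology. He studies truncation of segments using a fibration over a Grassmannian, the normality of orbit closures and Zariski's main theorem. He then reduces to symmetric multisegments.
- The theorem also follows from the same formula and Henderson's result [He, Theorem 1.1]. The latter rests on an embedding into Schubert varieties and a cancellation rule for Kazhdan–Lusztig polynomials. Deducing it from the combinatorial invariance of these polynomials, announced in [O], would again require that formula.
- Suzuki [S] gives an algebraic route. Using the functors of [AS] and contravariant forms, he identifies the multiplicities for the degenerate affine Hecke algebra with multiplicities in Verma modules. One then needs the translation principle in category $\mathcal O$ and the passage from $p$-adic groups to degenerate Hecke algebras.

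Our argument needs no geometry, Hecke algebra or Lie algebra. Suppose that $d$ segments of $\mathbf b$ end in $k$, and let $\mathbf b^{(k)}$ be obtained by removing these ends. Then
$$L_{\mathbf b}\le \pi(\mathbf b^{(k)})\times L_{[k]}^{\,d}.$$
A partial derivative preserves inequalities, and this will force the $d$-th derivative of $L_{\mathbf b}$ to be irreducible or zero. It follows that an endpoint can be moved to a vacant neighbouring position without changing the multiplicity. Such moves suffice to prove the conjecture.

The partial derivatives, their positivity and the truncation $\mathbf b^{(k)}$ come from [D1], and we reprove what we use. There, the irreducibility of the derivative is deduced from the geometric equality of multiplicities, cf. [D1, Proposition 3.5.1]. We argue in the opposite direction.

That irreducibility is also a case of a lemma of Jantzen [J] and Mínguez [M], due to Grojnowski–Vazirani [GV] for Hecke algebras. The idea of comparing $L_{\mathbf b}$ with a product $L_{\mathbf c}\times L_{[k]}^{\,d}$ is theirs. In our case the inequality above replaces their use of Frobenius reciprocity. For the relation between derivatives and translation functors, see [Hu] and [DHXZ]. What is offered here is the proof: the statements can also be obtained from [He] or [S].

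*In section 1* we state the facts quoted from [Z]. *In section 2* we prove the key lemma, and *in section 3* we move one endpoint. *In section 4* we prove the conjecture. *Section 5*, which is not needed for this, recovers Deng's reduction to symmetric multisegments from the same lemma.

## 1. Induced Representations of $GL_n$

In this section we fix notation and list everything that is used without proof.

Fix an irreducible cuspidal representation $\rho$ and put $\nu=|\det|$. The case treated in [D1] is $\rho=1$. We write $[i,j]$ for the segment $\{\nu^i\rho,\dots,\nu^j\rho\}$, with beginning $i$ and end $j$, and we put $[i]=[i,i]$. A multisegment is a finite formal sum of segments. The symbol $[j+1,j]$ denotes an empty segment. It is omitted from multisegments, and $L_{[j+1,j]}=1$.

**Definition 1.1.** An *elementary operation* on a multisegment is a replacement
$$[i,j]+[i',j']\ \longmapsto\ [i,j']+[i',j],\qquad i<i'\le j+1,\quad j<j'.$$
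We write $\mathbf b\le\mathbf a$ if a sequence of such operations leads from $\mathbf a$ to $\mathbf b$. This is a partial order, and $S(\mathbf a)=\{\mathbf b:\mathbf b\le \mathbf a\}$ is finite.

**Notation 1.2.** Let $\mathcal R$ be the Grothendieck ring of finite length representations of the groups $GL_n(F)$, $n\geq0$, with cuspidal support in $\{\nu^i\rho: i\in\mathbb Z\}$. Its product is normalized parabolic induction. For $f,g\in\mathcal R$, we write $f\le g$ if $g-f$ is a non-negative combination of irreducible representations.

We use the following facts.

- **(Z1)** [Z, 6.1, 7.5]. The $L_{\mathbf a}$ are the irreducible representations in $\mathcal R$ and form a basis. The ring $\mathcal R$ is the polynomial ring in the $L_\Delta$, with monomials $\pi(\mathbf a)$. A product of elements $\ge0$ is $\ge0$.
- **(Z2)** [Z, 7.1]. We have $m(\mathbf b,\mathbf a)\neq0$ if and only if $\mathbf b\le\mathbf a$, and $m(\mathbf a,\mathbf a)=1$.
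- **(Z3)** [Z, 1.7, 3.4]. The Jacquet functors define a ring homomorphism $J:\mathcal R\to\mathcal R\otimes\mathcal R$. Each $J(L_{\mathbf a})$ is a non-negative combination of the $L_{\mathbf b}\otimes L_{\mathbf c}$, and
$$J(L_{[i,j]})=\sum_{s=i-1}^{j}L_{[i,s]}\otimes L_{[s+1,j]}.$$

Inverting the unitriangular matrix in (Z2) gives integers $\tilde m(\mathbf b,\mathbf a)$ with
$$L_{\mathbf a}=\pi(\mathbf a)+\sum_{\mathbf b<\mathbf a}\tilde m(\mathbf b,\mathbf a)\,\pi(\mathbf b).\tag{1}$$

**Notation 1.3.** Let $\ell_k(\mathbf a)$ be the number of non-empty segments of $\mathbf a$ ending in $k$. Let $\mathbf a^{(k)}$ be obtained by replacing each such segment $[i,k]$ by $[i,k-1]$.

An elementary operation exchanges two ends and possibly discards an empty segment. Hence
$$\mathbf b\le\mathbf a\ \Longrightarrow\ \ell_k(\mathbf b)\le\ell_k(\mathbf a)\quad\text{for all }k.\tag{2}$$

## 2. Partial Derivatives

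In this section we show that the derivative of $L_{\mathbf b}$ of order $\ell_k(\mathbf b)$ is irreducible or zero.

**Definition 2.1.** For $k\in\mathbb Z$, let $\mathscr D^k:\mathcal R\to\mathcal R[t]$ be the ring homomorphism given by
$$\mathscr D^k(L_{[i,j]})=L_{[i,j]}+\delta_{j,k}\,t\,L_{[i,j-1]}\qquad(i\le j).$$
We denote by $\mathscr D^k_d(f)$ the coefficient of $t^d$ in $\mathscr D^k(f)$.

Expanding the product $\mathscr D^k(\pi(\mathbf b))$, and using (1) and (2) for $L_{\mathbf b}$, we get
$$\begin{aligned}
&\mathscr D^k_d(\pi(\mathbf b))=\pi(\mathbf b^{(k)})&&\text{if }\ell_k(\mathbf b)=d,\\
&\mathscr D^k_d(\pi(\mathbf b))=\mathscr D^k_d(L_{\mathbf b})=0&&\text{if }\ell_k(\mathbf b)<d.
\end{aligned}\tag{3}$$

**Lemma 2.2.** *If $f\le g$, then $\mathscr D^k_d(f)\le\mathscr D^k_d(g)$.*

*Proof.* Let $\phi:\mathcal R\to\mathbb Z[t]$ be the ring homomorphism sending $L_{[k]}$ to $t$ and the other generators to $0$. Any $\mathbf b<\mathbf a$ contains a segment with at least two elements, so $\phi(\pi(\mathbf b))=0$. By (1), $\phi(L_{\mathbf a})=\phi(\pi(\mathbf a))$, which is $0$ or a power of $t$.

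The homomorphisms $\mathscr D^k$ and $(1\otimes\phi)\circ J$ agree on generators, hence are equal. Therefore (Z3) gives $\mathscr D^k_d(L_{\mathbf a})\ge0$ for all $\mathbf a$. ∎

**Lemma 2.3.** *Let $d=\ell_k(\mathbf b)$. Then $\mathscr D^k_d(L_{\mathbf b})$ is either $0$ or $L_{\mathbf c}$ for some $\mathbf c\le\mathbf b^{(k)}$.*

*Proof.* By (Z2), $L_{[i,k]}\le L_{[i,k-1]}\times L_{[k]}$ for all $i\le k$. Hence
$$L_{\mathbf b}\le\pi(\mathbf b)\le\pi(\mathbf b^{(k)})\times L_{[k]}^{\,d}.$$
Decompose $\pi(\mathbf b^{(k)})$ into irreducibles. Since $L_{\mathbf b}$ is irreducible, there is some $\mathbf c\le\mathbf b^{(k)}$ with
$$L_{\mathbf b}\le L_{\mathbf c}\times L_{[k]}^{\,d}.\tag{4}$$
No segment of $\mathbf b^{(k)}$ ends in $k$. By (1) and (2), the polynomial $L_{\mathbf c}$ therefore involves none of the variables $L_{[i,k]}$, and so
$$\mathscr D^k\bigl(L_{\mathbf c}\times L_{[k]}^{\,d}\bigr)=L_{\mathbf c}\times(L_{[k]}+t)^d.$$
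The coefficient of $t^d$ is $L_{\mathbf c}$. Lemma 2.2 and (4) now give $0\le\mathscr D^k_d(L_{\mathbf b})\le L_{\mathbf c}$. ∎

## 3. Descent of Degrees

In this section we move the end $k$ to the position $k-1$, assuming that no segment ends there.

**Notation 3.1.** Let $\mathcal O_{k,d}$ be the set of multisegments $\mathbf b$ with $\ell_k(\mathbf b)=d$ and $\ell_{k-1}(\mathbf b)=0$.

**Proposition 3.2.** *For $\mathbf a,\mathbf b\in\mathcal O_{k,d}$ we have*
$$\mathscr D^k_d(L_{\mathbf b})=L_{\mathbf b^{(k)}},\qquad m(\mathbf b,\mathbf a)=m(\mathbf b^{(k)},\mathbf a^{(k)}).$$

*Proof.* The map $\mathbf b\mapsto\mathbf b^{(k)}$ is injective on $\mathcal O_{k,d}$. Indeed, we recover $\mathbf b$ by extending to $k$ every segment ending in $k-1$, and then adding copies of $[k]$ until $d$ segments end in $k$.

By (2), a multisegment below an element of $\mathcal O_{k,d}$ either lies in $\mathcal O_{k,d}$ or has $\ell_k<d$. So (1) and (3) give
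$$\mathscr D^k_d(L_{\mathbf b})=\pi(\mathbf b^{(k)})+\sum_{\mathbf e<\mathbf b,\ \mathbf e\in\mathcal O_{k,d}}\tilde m(\mathbf e,\mathbf b)\,\pi(\mathbf e^{(k)}).$$
By injectivity, the monomial $\pi(\mathbf b^{(k)})$ does not cancel. By Lemma 2.3, the left side is then $L_{\mathbf c}$ with $\mathbf c\le\mathbf b^{(k)}$. Since $\pi(\mathbf b^{(k)})$ occurs in $L_{\mathbf c}$, formula (1) gives $\mathbf b^{(k)}\le\mathbf c$. Hence $\mathbf c=\mathbf b^{(k)}$.

Now apply $\mathscr D^k_d$ to the decomposition of $\pi(\mathbf a)$ into irreducibles. We obtain
$$\pi(\mathbf a^{(k)})=\sum_{\mathbf b\in\mathcal O_{k,d}}m(\mathbf b,\mathbf a)\,L_{\mathbf b^{(k)}}.$$
The $\mathbf b^{(k)}$ are distinct, so the second equality follows. ∎

*Remark:* The definition of elementary operations and the facts (Z1)–(Z3) keep their form if we relabel $[i,j]$ as $[-j,-i]$ and exchange the two factors of $J$. So sections 2 and 3 have left versions, with $(\phi\otimes1)\circ J$ in place of $\mathscr D^k$. In particular, suppose that $\mathbf a$ and $\mathbf b$ each have $d$ segments beginning in $k$ and none beginning in $k+1$. Then replacing every $[k,j]$ by $[k+1,j]$ does not change $m(\mathbf b,\mathbf a)$.

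**Example 3.3.** Start from $L_{[0,2]+[1,3]}=L_{[0,2]}L_{[1,3]}-L_{[0,3]}L_{[1,2]}$. Applying $\mathscr D^2_1$ and then $\mathscr D^1_1$ gives
$$L_{[0,1]+[1,3]}=L_{[0,1]}L_{[1,3]}-L_{[0,3]}L_{[1]},\qquad L_{[0]+[1,3]}=L_{[0]}L_{[1,3]}-L_{[0,3]}.$$

## 4. Proof of Zelevinsky's Conjecture

We first show that a multiplicity depends only on the order of the beginnings and the order of the ends. We then check that Deng's hypothesis preserves these two orders.

**Notation 4.1.** Let $x,y\in\mathbb Z^r$. We call $w\in S_r$ *admissible* for $(x,y)$ if $x_i\le y_{w(i)}+1$ for all $i$. In that case we put
$$\mathbf a_w(x,y)=\sum_{i=1}^r[x_i,y_{w(i)}].$$
Admissibility persists when entries of $x$ decrease or entries of $y$ increase. We write $x\sim x'$ if $x_i<x_j\Leftrightarrow x'_i<x'_j$ for all $i,j$. This implies $x_i=x_j\Leftrightarrow x'_i=x'_j$.

**Proposition 4.2.** *Let $x\sim x'$ and $y\sim y'$, and let $v,w\in S_r$ be admissible for both $(x,y)$ and $(x',y')$. Then*
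$$m\bigl(\mathbf a_w(x,y),\mathbf a_v(x,y)\bigr)=m\bigl(\mathbf a_w(x',y'),\mathbf a_v(x',y')\bigr).$$

*Proof.* Denote the left side by $M(x,y)$. Put $X=\min(x,x')$ and $Y=\max(y,y')$, entry by entry, so that $X\sim x$ and $Y\sim y$. By symmetry, it is enough to prove $M(X,Y)=M(x,y)$.

We show that $M(X,z)=M(X,y)$ whenever $z\sim y$ and $z\ge y$ entry by entry. We use induction on $\sum(z_i-y_i)$. If $z\ne y$, choose $i$ with $z_i>y_i$ and with $k=z_i$ as small as possible.

No entry of $z$ equals $k-1$. Indeed, $z_j=k-1$ would give $y_j=z_j\ge y_i$ by the minimality of $k$, whereas $z_j<z_i$ gives $y_j<y_i$.

Let $d$ entries of $z$ be equal to $k$, and lower all of them to $k-1$ to obtain $z'$. Then $z'\sim z$, because the value $k-1$ was vacant. Also $z'\ge y$, because $z_j=k$ implies $y_j=y_i<k$.

Thus $v$ and $w$ are admissible for $(X,z')$. So in each of $\mathbf a_v(X,z)$ and $\mathbf a_w(X,z)$, the $d$ segments ending in $k$ are non-empty. Both multisegments therefore lie in $\mathcal O_{k,d}$, and their truncations are $\mathbf a_v(X,z')$ and $\mathbf a_w(X,z')$. Proposition 3.2 gives $M(X,z)=M(X,z')$, which completes the induction.

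Hence $M(X,Y)=M(X,y)$. The left version of the argument, raising at each step the largest beginning not yet in place, gives $M(X,y)=M(x,y)$. ∎

We now recall the definitions of [D1, §4.4]. Order the segments totally by setting $[i,j]\preceq[i',j']$ if $j<j'$, or if $j=j'$ and $i\ge i'$. A pair $[i,j]\preceq[i',j']$ has exactly one of four *relation types*:

- the second covers the first, if $i'\le i$;
- they are linked but not juxtaposed, if $i<i'\le j$;
- they are juxtaposed, if $i'=j+1$;
- they are unrelated, if $i'>j+1$.

**Definition 4.3.** Two multisegments *have the same relation type* if they can be written as sums of non-empty segments
$$\mathbf a=\sum_{i=1}^r[x_i,y_i],\qquad \mathbf a'=\sum_{i=1}^r[x'_i,y'_i]$$
in such a way that

- the map $\xi:[x_i,y_i]\mapsto[x'_i,y'_i]$ preserves $\preceq$ and the relation type of each pair;
- the maps $x_i\mapsto x'_i$ and $y_i\mapsto y'_i$ are well defined bijections between the sets of beginnings and between the sets of ends.

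Each segment of a multisegment $\mathbf b\in S(\mathbf a)$ has the form $[x_i,y_j]$. Replacing it by $[x'_i,y'_j]$ defines $\Xi(\mathbf b)$.

**Theorem 4.4.** *Let $\mathbf a$ and $\mathbf a'$ have the same relation type. Then $\Xi$ is a bijection from $S(\mathbf a)$ onto $S(\mathbf a')$, and*
$$m(\mathbf b,\mathbf a)=m(\Xi(\mathbf b),\mathbf a')\qquad\text{for all }\mathbf b\in S(\mathbf a).$$

*Proof.* Consider a pair $[x_i,y_i]\preceq[x_j,y_j]$. We have $y_i\le y_j$ and $y'_i\le y'_j$. Since covering is preserved, $x_j\le x_i$ if and only if $x'_j\le x'_i$. Equalities among beginnings and among ends are preserved in both directions. Hence $x\sim x'$ and $y\sim y'$.

For the same pair, $y_j+1-x_i$ and $y'_j+1-x'_i$ are positive. The number $y_i+1-x_j$ is positive for the first two relation types, zero for the third and negative for the fourth. Consequently
$$\operatorname{sgn}(y_j+1-x_i)=\operatorname{sgn}(y'_j+1-x'_i)\qquad\text{for all }i,j.\tag{5}$$

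Let $\mathbf b\in S(\mathbf a)$. Elementary operations exchange ends, so $\mathbf b=\mathbf a_w(x,y)$ for some admissible $w$. By (5), $w$ is admissible for $(x',y')$, with empty segments at the same indices. Thus $\Xi(\mathbf b)=\mathbf a_w(x',y')$, and the equality of multiplicities is Proposition 4.2 with $v=\mathrm{Id}$.

By (Z2), this equality implies $\Xi(\mathbf b)\in S(\mathbf a')$. The same construction for $\xi^{-1}$ gives the inverse of $\Xi$. ∎

*Remark:* As in [D1, Theorem 4.4.5], the cuspidal line is fixed. The independence of $\rho$ and the identification of the multiplicities with values of Kazhdan–Lusztig polynomials are separate results, which we neither use nor reprove.

## 5. Reduction to the Symmetric Case

In this section we let endpoints collide, and recover the equality of multiplicities in [D1, Proposition 4.2.4]. A multisegment is *symmetric* if its beginnings are distinct, its ends are distinct, and its segments have a common point.

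Write a multisegment with $r$ segments as $\mathbf a=\mathbf a_v(x,y)$, with $x$ and $y$ weakly increasing. Choose integers
$$X_1<\cdots<X_r\le x_1,\qquad y_r\le Y_1<\cdots<Y_r.$$
For each $w\in S_r$, the multisegment $\Phi(w)=\mathbf a_w(X,Y)$ is symmetric. Put $\mathbf a^{\mathrm{sym}}=\Phi(v)$.

**Proposition 5.1.** *For $\mathbf b\in S(\mathbf a)$, the set $\{\Phi(w):\mathbf a_w(x,y)=\mathbf b\}$ has a least element $\mathbf b^{\mathrm{sym}}$, and*
$$m(\mathbf b,\mathbf a)=m(\mathbf b^{\mathrm{sym}},\mathbf a^{\mathrm{sym}}).$$

*Proof.* First, in Lemma 2.3, two distinct multisegments $\mathbf b_1,\mathbf b_2$ with $\ell_k=d$ cannot give the same non-zero derivative $L_{\mathbf c}$. Otherwise (4) would give $L_{\mathbf b_1}+L_{\mathbf b_2}\le L_{\mathbf c}\times L_{[k]}^{\,d}$, and applying $\mathscr D^k_d$ would give $2L_{\mathbf c}\le L_{\mathbf c}$.

Pass from $(X,Y)$ to $(x,y)$ by unit steps. Lower $Y_1$ to $y_1$, then $Y_2$ to $y_2$, and so on. Then raise $X_r$ to $x_r$, then $X_{r-1}$ to $x_{r-1}$, and so on. At each step, the value $k$ about to be moved occurs only once in its sequence. Attach to the step the operator $\mathscr D^k_1$ or its left version, and let $U$ be the composite.

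The map $U$ preserves inequalities. By (3), $U(\pi(\Phi(w)))$ equals $\pi(\mathbf a_w(x,y))$ if $w$ is admissible for $(x,y)$, and is $0$ otherwise. At each stage, the set of multisegments $\mathbf a_w$ is stable under elementary operations. So Lemma 2.3 and the first paragraph can be applied repeatedly. They show that each $U(L_{\Phi(w)})$ is irreducible or zero, and that the non-zero ones are distinct.

Let $\mathbf b=\mathbf a_w(x,y)$. Since $L_{\mathbf b}\le U(\pi(\Phi(w)))$, there is a unique $u\in S_r$ with $U(L_{\Phi(u)})=L_{\mathbf b}$, and $\Phi(u)\le\Phi(w)$ for every such $w$. Applying $U$ to the decomposition of $\pi(\Phi(v))$ gives
$$m(\mathbf b,\mathbf a)=m(\Phi(u),\Phi(v)).$$

It remains to see that $\mathbf a_u(x,y)=\mathbf b$. Since $L_{\mathbf b}\le U(\pi(\Phi(u)))$, the permutation $u$ is admissible for $(x,y)$ and $\mathbf b\le\mathbf a_u(x,y)$. By (Z2), every constituent of $\pi(\Phi(u))$ occurs in $\pi(\Phi(w))$. Applying $U$, we find that every constituent of $\pi(\mathbf a_u(x,y))$ occurs in $\pi(\mathbf b)$. Hence $\mathbf a_u(x,y)\le\mathbf b$, and we take $\mathbf b^{\mathrm{sym}}=\Phi(u)$. ∎
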